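\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\calh}{{\cal H}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}

\title{The gravitational S-matrix:\\ growth at fixed momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitational amplitudes are expected to be polynomially bounded at fixed $t<0$, although they grow faster than any power at other momenta. Existing pointwise Regge bounds assume that the Born or eikonal approximation holds at arbitrarily high energy. We remove this assumption. Given unitarity, analyticity, crossing and subexponential growth, the graviton pole at bounded energy implies a twice-subtracted dispersion relation at fixed $t<0$ in $D\geq 8$ dimensions. If at physical energies the amplitude grows at most like $\exp(Cs^\alpha)$ at nearby complex $t$, its Regge exponent off the real axis is at most $1+(D-1)\alpha/[2(1+\alpha)]$. For the $\alpha$ suggested by gravity, this is below the known exponents. For any $\alpha<1$, two subtractions suffice at almost every such $t$, in all $D\geq5$. Explicit unitary amplitudes show that the pointwise bounds are optimal, and that in $D=5,6,7$ two subtractions are guaranteed at every such $t$ exactly when $\alpha<2/(D-3)$. Finally, unitarity and the classical elastic cross section are shown to force nonpolynomial growth at complex $t$.
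\end{abstract}

\section{The problem(s) of high-energy growth}

Causality constrains quantum gravity largely through dispersion relations, and these require a bound on the amplitude at energies where we cannot calculate. With a mass gap such a bound is known: two subtractions suffice at fixed momentum transfer \cite{JM}. The proof continues the amplitude to $t>0$. The graviton pole blocks that step, and several questions are reopened:

\begin{enumerate}
\item Boundedness: is $T(s,t)$ polynomially bounded in the upper half $s$ plane when $t<0$?
\item Subtractions: does it grow more slowly than $s^2$?
\item Input: how much must be known about ultraplanckian scattering to decide?
\item Locality: must $T$ grow faster than any power elsewhere?
\end{enumerate}

Giddings and Porto \cite{GiPo}, and the Erice lectures \cite{Erice}, argued that the first and last questions have positive answers. The first argument started from a polynomial bound on forward scattering and a smoothness assumption. The other used models for the partial waves and the eikonal saddlepoint.

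The strongest results since then are those of H\"aring and Zhiboedov \cite{HZ}. They assume that at every energy, however large, the Born approximation controls impact parameters $b\gtrsim (Gs)^{1/(D-4)}$. This gives
\begin{equation}\label{born}
|T|\lesssim |s|^{j_{\rm Born}}\ ,\qquad j_{\rm Born}=2-\frac{D-7}{2(D-4)}\ ,
\end{equation}
and so two subtractions for $D\geq8$. To reach $D=5,6,7$ they also assume that the eikonal approximation holds until inelastic effects set in. Without such input, amplitudes smeared smoothly over $t$ are known to be $O(s)$ \cite{CLPS,HZ}, but the pointwise bound has been left open \cite{CLPS}.

We will see that high-energy dynamics can be replaced by low-energy information. Structure in $T$ on a scale $1/B$ in momentum transfer comes from impact parameters $b\sim B$. Unitarity bounds this structure at all energies, and analyticity in $t$ makes it exponentially small at low energies. An analytic function of $s$ cannot pass quickly from one behavior to the other. Independently, positivity lets the graviton pole limit the total absorption at each impact parameter.

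\section{The gravitational S-matrix}

\subsection{Assumptions}

Consider elastic scattering of two distinct real scalars of equal mass $m\geq0$, in $D\geq5$. Put
\begin{equation}
d=D-2\ ,\qquad t=-q^2\ ,\qquad z=s-2m^2\ ,
\end{equation}
and write the amplitude as $T(z,q)$. We fix a bounded range of momentum transfers, and choose units in which it is $0<q\leq1$. Let
\begin{equation}
\calh=\{\im z>0,\ |z|>z_0\}\ ,\qquad z_0\geq 8+2m^2\ .
\end{equation}
Our standing assumptions are the general ones of \cite{HZ}, with their uniformity in $q$ made explicit.

\begin{itemize}
\item {\it Analyticity.} $T$ is analytic in $z\in\calh$, and continuous on $\bar\calh\times(0,1]$.
\item {\it Subexponentiality.} For each $\epsilon>0$, $e^{-\epsilon|z|}T$ is bounded on $\bar\calh$, uniformly for $q$ in compact subsets of $(0,1]$.
\item {\it Crossing,} with hermitian analyticity: $T(q^2-\bar z,q)=T(z,q)^*$.
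\item {\it Unitarity.} For $z\geq z_0$, $T$ is integrable over the scattering angle, and its partial waves obey $|S_J|\leq1$.
\end{itemize}

Two further conditions will be invoked separately. The first says that, at {\it bounded} energy, $T$ is no more singular than Newton's law requires:
\begin{equation}
|T(z,q)|\leq C/q^2\qquad \text{for } z\in\bar\calh,\ |z|\leq 2z_0\ .\tag{N}
\end{equation}
For the second, fix $q_0$ and $r$ with $3r<q_0<1-3r$, and let $I=[q_0-r,q_0+r]$. Suppose that at physical energies $z=x\geq z_0$ the amplitude continues analytically to the disc $|q-q_0|<3r$. Let $M(x)$ be the supremum of $|T|$ there, and require
\begin{equation}
M(x)\leq C\exp(Cx^\alpha)\ .\tag{R$_\alpha$}
\end{equation}
By (R$_\infty$) we mean the much weaker statement that the continuation exists, with $M$ bounded, for $x$ in {\it some one} finite interval.

A partial wave at impact parameter $b$ grows like $e^{b|\im q|}$. One may therefore think of $x^\alpha$ as the range of the interaction, apart from tails that are smooth in $b$. The edge of the Born region suggests $\alpha=1/(D-4)$, and the eikonal saddlepoint gives $\alpha=1/(D-3)$ \cite{Erice}.

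\subsection{Bounds and subtractions}

We say that the Regge exponent is at most $j$ if $T=O(|z|^j)$ in every sector $\delta\leq\arg z\leq\pi-\delta$. The twice-subtracted dispersion relation is
\begin{equation}\label{sdr}
T(z,q)=T_{\rm low}+\frac{z^2}{\pi}\int_{2z_0}^\infty dx\,\im T(x,q)\left[\frac{1}{x^2(x-z)}+\frac{1}{(x-q^2)^2(x-q^2+z)}\right] .
\end{equation}
Here $T_{\rm low}$ is the integral of $z^2T(z',q)/[2\pi i z'^2(z'-z)]$ over a low-energy contour $\Gamma_q$ and its reflection in the real axis. The contour $\Gamma_q$ follows $\partial\calh$ from $q^2-2z_0$ to $2z_0$. Thus $T_{\rm low}=O(|z|)$ at large $z$. Define also
\begin{equation}
X=\frac{|z|^2}{\im z}\ ,\qquad \gamma=\frac{\alpha}{1+\alpha}\quad(\gamma=1\text{ for }\alpha=\infty)\ .
\end{equation}

\result{1}{Assume {\rm (R$_\alpha$)}, with $0<\alpha\leq\infty$. For $q\in I$ and $z\in\calh$,
\begin{equation}\label{main}
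|T(z,q)|\leq C\,|z|\,X^{(D-1)\gamma/2}\ .
\end{equation}
If $\alpha<2/(D-3)$, then \eqref{sdr} holds, as an improper integral, for every $q\in I$.}

\result{2}{Assume only {\rm (N)}, and let $D\geq8$. Then \eqref{sdr} holds and converges absolutely for every $0<q<1$, and
\begin{equation}\label{mainN}
|T(z,q)|\leq C\,|z|^{j_{\rm Born}}/\sin(\arg z)\ .
\end{equation}
With {\rm (N)} and {\rm (R$_\infty$)}, the Regge exponent on $I$ is at most $2+\epsilon$ in $D=7$ and $5/2+\epsilon$ in $D=6$, for every $\epsilon>0$.}

\result{3}{Assume {\rm (N)} and {\rm (R$_\alpha$)} with $\alpha<1$, in any $D\geq5$. For almost every $q\in I$, the Regge exponent is at most $3/2+\gamma+\epsilon$ for every $\epsilon>0$. For almost every $q\in I$, \eqref{sdr} holds with its upper limit taken to infinity through powers of two.}

\result{4}{Let $m=0$ and $0<\gamma\leq1/(D-4)$. There is an amplitude with a graviton pole, obeying the standing assumptions, {\rm (N)} and {\rm (R$_\alpha$)}, for which
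\begin{equation}\label{sharp}
|T(q_0^2/2+iy,\,q_0)|\geq c\,y^{1+(D-1)\gamma/2}\qquad\text{for all large }y\ .
\end{equation}}

The case $\alpha=\infty$ of \eqref{main} proves the polynomial boundedness proposed in \cite{GiPo,Erice}, with no assumption about forward scattering. Results 2 and 4 show that bounded-energy input guarantees two subtractions if and only if $D\geq8$. In $D=5,6,7$ the value $\alpha=2/(D-3)$ is allowed in Result 4 and gives growth $s^2$, so the threshold in Result 1 is exact.

The exponents compare with those of \cite{HZ} as follows.\footnote{The bounds of \cite{HZ} are uniform up to the real axis, while ours are not. In the last two rows the hypotheses are not nested: \cite{HZ} models the partial waves, while we bound the growth at complex $t$. For $D=5$, the last entry from \cite{HZ} is $9/5$, against our $5/3$.}
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}
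High-energy input & Ref.~\cite{HZ} & Here\\ \hline
None ($D\geq8$) & no bound & $2-\frac{D-7}{2(D-4)}$\\
Born scale, $\alpha=\frac1{D-4}$ & $2-\frac{D-7}{2(D-4)}$ & $2-\frac{D-5}{2(D-3)}$\\
Eikonal scale, $\alpha=\frac1{D-3}$ & $2-\frac{D-4}{2(D-3)}$ & $2-\frac{D-3}{2(D-2)}$
\end{tabular}
\end{center}

Below, $C$, $c$ and the constants in $\lesssim$ may depend on the amplitude, on $D$, and on a fixed compact interval of $q$. They never depend on the energy, the spin $J$, or the resolution $B\geq1$. Sums over $B$ run over powers of two.

\section{Partial waves and smeared amplitudes}

\subsection{Review of partial waves}

At a physical energy $x\geq z_0$, the final momentum lies on a $d$-sphere of radius $p>1$, and $q$ is its chordal distance from the initial momentum. For a function of $q$, define
\begin{equation}
\langle f\rangle_J=\int d\mu\, f\,P_J(\cos\theta)\ ,\qquad d\mu=\frac{p^d\,d\Omega}{(2\pi)^d}=\rho\,\frac{d^dq}{(2\pi)^d}\ ,
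\end{equation}
where $\rho=(1-q^2/4p^2)^{(d-2)/2}$ and $P_J$ is the Gegenbauer polynomial with $P_J(1)=1$. Then $S_J=1+ia_J$, with
\begin{equation}\label{unit}
a_J=\frac{\langle T\rangle_J}{4p\sqrt s}\ ,\qquad |a_J|^2\leq2\im a_J\ ,\qquad |a_J|\leq2\ .
\end{equation}
Note that $4p\sqrt s$ is comparable to $x$. Parseval's formula is $\int d\mu\, fg=\sum_J n_J\langle f\rangle_J\langle g\rangle_J$, where $n_J$ is the number of harmonics of spin $J$ divided by $\int d\mu$.

On functions of $q$, the laplacian of the sphere is
\begin{equation}\label{lap}
\nabla^2=\Big(1-\frac{q^2}{4p^2}\Big)\nabla_q^2-\frac{d}{4p^2}\,q\,\partial_q\ ,
\end{equation}
with $\nabla_q^2$ the flat laplacian on $\mathbb R^d$. Its coefficients are bounded uniformly in energy for $q\leq1$. We have $-\nabla^2P_J=b_J^2P_J$, where $b_J^2=J(J+d-1)/p^2$ defines the impact parameter.

Three standard estimates will be used:
\begin{equation}\label{facts}
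\sum_{b_J\leq B}n_J\lesssim B^d\ ,\qquad P_J\geq1-\frac{b_J^2q^2}{2d}\ ,\qquad |\partial_q^iP_J|\lesssim(1+b_J)^{i-(d-1)/2}\ .
\end{equation}
The first counts harmonics. The second follows from $|P_J'|\leq P_J'(1)=J(J+d-1)/d$. The third holds for $q$ in a compact subset of $(0,1]$. For $i=0$ it is the bound $|P_J(\cos\theta)|\leq C(1+J\theta)^{-(d-1)/2}$, valid for $\theta\leq\pi/2$ (\cite{Szego}, Theorem 7.32.2). For $i>0$ use in addition $\partial_{q^2}P_J^{(d)}=-(b_J^2/2d)P_{J-1}^{(d+2)}$.

In particular, let $f$ be supported in such a compact subset, with $\|f^{(i)}\|_{L^1}\lesssim B^i$ for $i\leq2d$. Integrating by parts $d$ times with $\nabla^2$ gives
\begin{equation}\label{decay}
|\langle f\rangle_J|\lesssim(1+b_J)^{-(d-1)/2}\,(1+b_J/B)^{-2d}\ .
\end{equation}

\subsection{Unitarity at finite resolution}

Let $\psi$ be a radial function on $\mathbb R^d$ supported in $q\leq1$, and put
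\begin{equation}
\|\psi\|_B=\sum_{|a|\leq2d}B^{-|a|}\|\partial^a\psi\|_{L^2}\ ,\qquad
\sigma_B(x)=\sum_J\frac{n_J|a_J(x)|^2}{(1+b_J^2/B^2)^{2d}}\ .
\end{equation}
Roughly, $\sigma_B$ is the elastic cross section from $b\lesssim B$. By \eqref{unit} and \eqref{facts}, $\sigma_B\lesssim B^d$. By \eqref{lap}, the $L^2(d\mu)$ norm of $(1-\nabla^2/B^2)^d(\psi/\rho)$ is at most $C\|\psi\|_B$. Parseval's formula and the Schwarz inequality then give
\begin{equation}\label{real}
\Big|\int d^dq\,\psi(q)\,T(x,q)\Big|\lesssim x\,\|\psi\|_B\,\sigma_B(x)^{1/2}\lesssim x\,B^{d/2}\|\psi\|_B\ .
\end{equation}
The same estimate shows that the partial-wave series of $\psi/\rho$ converges uniformly. So Parseval's formula applies even though $T$ is only integrable.

\subsection{The left-hand cut}

We next extend \eqref{real} to complex energy. For a fixed smooth $\psi$, the idea is that of \cite{CLPS,HZ}. We need arbitrarily fine resolution, however, and must deal with a complication. Smearing at fixed $s$ mixes different $u$-channel energies, while unitarity applies at one energy at a time.

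Let $\psi$ vanish near $q=0$, and put $F(z)=\int d^dq\,\psi\,T(z,q)$. Let $\kappa$ be a rational function, $O(z^{-3})$ at infinity, with no poles on $\partial\calh$. We claim that
\begin{align}\label{contour}
2\pi i\sum_{\calh}{\rm Res}\,(\kappa F)={}&\int d^dq\,\psi\int_{\Gamma_q}dz\,\kappa\,T\nonumber\\
&+\int_{2z_0}^\infty dx\int d^dq\,\psi\,\big[\kappa(x)\,T(x,q)+\kappa(q^2-x)\,T(x,q)^*\big]\ .
\end{align}

To prove this, take a smooth $\eta\geq0$ of unit integral, supported in $[-\delta,\delta]$, and put $F_\eta(z)=\int dy\,\eta(y)F(z+y)$. This is analytic for $\im z>0$, $|z|>z_0+\delta$. It is $O(z)$ on the positive axis, by \eqref{real}. On the negative axis, crossing gives
\begin{equation}
F_\eta(z)=\int dx\int d^dq\ \eta(q^2-x-z)\,\psi(q)\,T(x,q)^*\ .
\end{equation}
Here $x$ runs over an interval of bounded length near $|z|$. Applying \eqref{real} at each $x$ shows that $F_\eta=O(|z|)$ there too. Subexponentiality and the Phragm\'en--Lindel\"of theorem extend this bound to the whole domain.

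Now integrate $\kappa F_\eta$ around the part of the domain with $|z|<\Lambda$. The large arc contributes $O(1/\Lambda)$. In the integral over the negative axis, do the $z$ integral first. For $2z_0\leq x\leq\Lambda-\delta$ this yields $\kappa(q^2-x)$ smoothed by $\eta$. The strip $x=\Lambda+O(1)$ contributes $O(\Lambda^{-2})$, by \eqref{real}. So we may let $\Lambda\to\infty$.

Finally let $\delta\to0$. The smoothed kernel converges together with its $q$ derivatives, and these are uniformly $O(x^{-3})$. Thus \eqref{real} gives dominated convergence for $x\geq2z_0$. The remaining integrals are over compact sets and converge by continuity. This proves \eqref{contour}.

We make two choices of $\kappa$, for a given $z\in\calh$ with $|z|\geq4z_0$. First take $\kappa(z')=z^2/[z'^2(z'-z)]$ and $\psi$ real. Divide \eqref{contour} by $2\pi i$, and add the complex conjugate of the same identity with $z$ replaced by $\bar z$. The result is \eqref{sdr} smeared with $\psi$, with the $q$ integral done first.

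Second, take
\begin{equation}
\kappa(z')=\frac{z(z-\bar z)}{z'(z'-z)(z'-\bar z)}\ .
\end{equation}
Its residue at $z$ is one, and it is bounded on $\Gamma_q$. On the real axis $|\kappa(x)|=2\pi|z|{\cal P}(x)/|x|$, where ${\cal P}(x)=\im z/(\pi|x-z|^2)$ is the Poisson kernel. Suppose that $z$ is at distance at least one from the negative axis. Then $\kappa(q^2-x)$ and its $q$ derivatives are bounded by $C|\kappa(-x)|$. Using \eqref{real}, the Schwarz inequality and $\int{\cal P}=1$, we find
\begin{align}
|F(z)|&\lesssim|z|\,\|\psi\|_B\Big(1+\int_{2z_0}^\infty dx\,[{\cal P}(x)+{\cal P}(-x)]\,\sigma_B(x)\Big)^{1/2}\label{poisson}\\
&\lesssim|z|\,B^{d/2}\,\|\psi\|_B\ .\label{uhp}
\end{align}
The last bound also holds for $|z|\leq4z_0$, by continuity.

\section{Causality and the range of the interaction}

\subsection{Resolving the momentum transfer}

Choose an even function $k$ whose Fourier transform $\hat k$ is smooth, compactly supported, and equal to one on $[-1,1]$. Choose a smooth cutoff $\chi$ supported in $(-r,r)$ and equal to one on $[-r/2,r/2]$. For $q\in I$ define
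\begin{equation}
K_B(y)=\chi(y)\,e^{-By^2}\,B\,k(By)\ ,\qquad T_B(z,q)=\int dy\,K_B(y)\,T(z,q+y)\ .
\end{equation}
Then $T_B\to T$ as $B\to\infty$, and
\begin{equation}
\|K_B^{(i)}\|_{L^1}\lesssim B^i\ ,\qquad\|K_B^{(i)}\|_{L^2}\lesssim B^{i+1/2}\ .
\end{equation}
So $T_B(z,q)$ is a smeared amplitude with $\|\psi\|_B\lesssim B^{1/2}$. Likewise $\int_Idq\,g\,T_B$ is a smeared amplitude with $\|\psi\|_B\lesssim\|g\|_{L^2}$, by Young's inequality. Wherever \eqref{real} or \eqref{uhp} applies, we therefore have
\begin{equation}\label{TB}
|T_B(z,q)|\lesssim|z|\,B^{(d+1)/2}\ ,\qquad\|T_B(z,\cdot)\|_{L^2(I)}\lesssim|z|\,B^{d/2}\ .
\end{equation}

At a physical energy where $T$ is analytic in the disc, the convergence is exponential:
\begin{equation}\label{approx}
|T_B(x,q)-T(x,q)|\lesssim M(x)\,e^{-cB}\ .
\end{equation}
To see this, put $g(y)=\chi(y)e^{-By^2}T(x,q+y)$. Then
\begin{equation}
T_B-T=\int_{|\xi|\geq B}\frac{d\xi}{2\pi}\,[\hat k(\xi/B)-1]\,\hat g(\xi)\ ,\qquad -\xi^2\hat g(\xi)=\int dy\,e^{-i\xi y}g''(y)\ .
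\end{equation}
In the last integral, replace the segment $[-r/2,r/2]$ by the other three sides of a rectangle of height $r/2$, on the side where $e^{-i\xi y}$ decays. Since $|\xi|\geq B$ and $r<1$, on the new contour
\begin{equation}
|e^{-By^2-i\xi y}|\leq e^{-B(\re y)^2-B|\im y|/2}\ .
\end{equation}
Everywhere on it, either $|\re y|\geq r/2$ or $|\im y|=r/2$. Cauchy's estimates for the derivatives of $T$ then give $|\hat g|\lesssim M e^{-cB}/\xi^2$, and \eqref{approx} follows.

\subsection{From low energy to high energy}

Write
\begin{equation}\label{sum}
T=T_1+\sum_B\Delta_B\ ,\qquad\Delta_B=T_{2B}-T_B\ .
\end{equation}
Each $\Delta_B$ obeys \eqref{TB}. By \eqref{approx} and (R$_\alpha$), it is also $O(e^{-cB})$ at physical energies up to $cB^{1/\alpha}$.

We combine these facts using the two-constants theorem \cite{Ransford}.\footnote{Interpolating in this way between two bounds on the terms of an approximating series is a device from the theory of separately analytic functions; see \cite{Siciak}.} Let $h(w)$ be analytic for $\im w>0$ and continuous up to the real axis. Suppose $|h|\leq A$ everywhere, and $|h|\leq Ae^{-\tau}$ on a real interval. The theorem says that $|h(w)|\leq Ae^{-\tau\omega(w)}$, where $\pi\omega(w)$ is the angle that the interval subtends at $w$.

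To stay away from the left-hand cut, set
\begin{equation}
z=(\sqrt{z_0}+\sqrt w)^2\ .
\end{equation}
This maps the upper half $w$ plane into $\calh$, and $w\geq0$ onto the physical energies. The image stays at distance at least one from the negative axis. Thus $h=\Delta_B/z$ is bounded by $A=CB^{(d+1)/2}$. For large $B$, it is bounded by $Ae^{-cB}$ on $0\leq w\leq L$, with $L=cB^{1/\alpha}$.

Now let $\re z\geq0$, with $|z|$ large. Then $\arg w\leq2\pi/3$ and $\im w/|w|^2\geq c/X$. There are two cases.
\begin{itemize}
\item If $|w|\leq L/2$, then $\arg(w-L)\geq5\pi/6$, so $\omega\geq1/6$.
\item If $|w|\geq L/2$, the Poisson integral gives $\omega\geq L\im w/(9\pi|w|^2)\geq cL/X$.
\end{itemize}
For $\alpha=\infty$ the interval is fixed, and $\omega\geq c/X$. Since $1+1/\alpha=1/\gamma$, in all cases
\begin{equation}\label{key}
|\Delta_B(z,q)|\lesssim|z|\,B^{(d+1)/2}\exp\Big[-c\min\Big(B,\ \frac{B^{1/\gamma}}{X}\Big)\Big]\ .
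\end{equation}
The finitely many small $B$ are covered by increasing the constant.

The sum \eqref{sum} is therefore cut off at $B\sim X^\gamma$, and is bounded by $C|z|X^{(d+1)\gamma/2}$. Crossing gives the same bound for $\re z<0$, and continuity gives it at bounded $z$. This proves \eqref{main}. We also record that
\begin{equation}\label{tail}
|T-T_B|\lesssim|z|\qquad\text{for }B\geq X^{\gamma+\epsilon}\ ,\quad \re z\geq0\ ,
\end{equation}
with a constant depending on $\epsilon$. Indeed, the exponent in \eqref{key} then exceeds a positive power of the summation variable.

Put $j=1+(D-1)\gamma/2$. On a large arc, \eqref{main} reads $|T|\lesssim|z|^j(\sin\arg z)^{1-j}$. The condition $j<2$ is equivalent to $\alpha<2/(D-3)$, and it makes the angular factor integrable. The large arc in Cauchy's formula at fixed $q$ is then $O(\Lambda^{j-2})$, which gives \eqref{sdr}. This completes Result 1.

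When $j\geq2$, any integer number of subtractions above $j$ suffices if the dispersive integral is cut off smoothly. A factor $(1-z'^2/\Lambda^2)^n$, with $n$ large, cancels the singularities at the ends of the arc.

\section{Lessons from the graviton pole}

\subsection{A sum rule for absorption}

Smearing functions that are positive on all partial waves were introduced in \cite{CMRS}. Assuming \eqref{sdr}, Ref.~\cite{HZ2} used them to show how absorption at large $b$ builds the graviton pole. We need an inequality of this kind {\it before} knowing \eqref{sdr}.

Let $n=3d+2$. On $\mathbb R^{d+1}$, take a nonzero smooth radial $\zeta\geq0$ supported in the ball of radius $1/2$. Multiply $\zeta*\zeta$ by the Fourier transform of $(1+|{\bf r}|^2)^{-n/2}$, which is positive, and call the product $\varphi(q)$. Then $\varphi\geq0$ is of class $C^{2d}$ and is supported in $q\leq1$. Its Fourier transform is a multiple of $\hat\zeta^2*(1+|{\bf r}|^2)^{-n/2}$, so
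\begin{equation}\label{phihat}
c\,(1+|{\bf r}|)^{-n}\leq\hat\varphi({\bf r})\leq C\,(1+|{\bf r}|)^{-n}\ .
\end{equation}

A radial function with nonnegative Fourier transform has nonnegative partial waves \cite{Schoenberg}. The reason is that $f(|{\bf p}-{\bf p}'|)$ is then a positive superposition of the positive kernels $e^{i{\bf r}\cdot{\bf p}}e^{-i{\bf r}\cdot{\bf p}'}$. Write $\varphi_B(q)=\varphi(Bq)$ and $u_J(B)=B^d\langle\varphi_B\rangle_J$. Then
\begin{equation}\label{uJ}
0\leq u_J(B)\lesssim(1+b_J/B)^{-2d}\ ,\qquad u_J(B)\geq c\quad\text{for }b_J\leq B\ .
\end{equation}
The upper bound follows by integration by parts, and the last bound from \eqref{facts}.

This positivity survives small smooth modifications. Let $g$ be a function on $[0,1]$, and let $\|g\|$ be its $C^{n+d+2}$ norm. Extend $g$ with compact support. The Fourier transform of $g(q^2)$ is then at most $C\|g\|(1+|{\bf r}|)^{-n-d-2}$. Convolving with \eqref{phihat}, the transform of $\varphi g$ is at most $C\|g\|\hat\varphi$ in modulus. Hence, at every spin and energy,
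\begin{equation}\label{dom}
\big|\langle\varphi_B\,g(B^2q^2)\rangle_J\big|\leq C\|g\|\,\langle\varphi_B\rangle_J\ .
\end{equation}

Now use \eqref{contour} with $\kappa=z^{-3}$ and $\psi=\varphi_B$. To justify including $q=0$, first remove a smooth piece of $\varphi_B$ supported in $q\leq\epsilon$. This piece has $\|\cdot\|_{1/\epsilon}\lesssim\epsilon^{d/2}$. By \eqref{real} at resolution $1/\epsilon$, its contribution to the $x$ integrand is $O(x^{-2})$, uniformly in $\epsilon$. At each $x$ this contribution tends to zero, because $T$ is integrable. The $\Gamma_q$ term converges by (N), since $d>2$. So the limit $\epsilon\to0$ is allowed, and the imaginary part of \eqref{contour} gives
\begin{equation}
\int_{2z_0}^\infty dx\int d^dq\,\varphi_B\Big[\frac1{x^3}+\frac1{(x-q^2)^3}\Big]\im T(x,q)\lesssim\int d^dq\,\frac{\varphi_B}{q^2}\lesssim B^{2-d}\ .
\end{equation}

As a function of $B^2q^2$, the bracket times $x^3/\rho$ is $2+O(B^{-2})$ in the norm $\|\cdot\|$, uniformly in $x$. By \eqref{dom}, for large $B$ the left side is at least $cB^{-d}\int dx\,x^{-2}\sum_Jn_Ju_J\im a_J$. With \eqref{uJ} we obtain
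\begin{equation}\label{sumrule}
\int_{2z_0}^\infty\frac{dx}{x^2}\sum_{b_J\leq B}n_J\im a_J(x)\lesssim B^2\ .
\end{equation}
Smaller $B$ are covered by monotonicity.

\subsection{Two subtractions in eight or more dimensions}

By \eqref{facts}, on a compact interval of $q$ we have
\begin{equation}
|\im T(x,q)|\lesssim x\,{\cal A}(x)\ ,\qquad{\cal A}(x)=\sum_Jn_J\im a_J(x)\,(1+b_J)^{-(d-1)/2}\ .
\end{equation}
Indeed, when ${\cal A}(x)$ is finite the partial-wave series converges uniformly there. Its sum equals $\im T$ because the two agree after smearing.

Divide the spins into shells $b_J\sim B$. By unitarity, a shell contributes at most $CB^{(d+1)/2}$ to ${\cal A}$. By \eqref{sumrule}, it contributes at most $CB^{(5-d)/2}$ to $\int dx\,{\cal A}/x^2$. For $d>5$ and $Y\geq2z_0$, therefore,
\begin{equation}\label{avg}
\int_Y^{2Y}\frac{dx}{x}\,{\cal A}(x)\lesssim\sum_B\min\big(B^{(d+1)/2},\ Y B^{(5-d)/2}\big)\lesssim Y^{j_{\rm Born}-1}\ .
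\end{equation}
The two estimates cross at $B^{D-4}\sim Y$. The Born scale has appeared without the Born approximation being assumed.

Since $j_{\rm Born}<2$, the integral in \eqref{sdr} converges absolutely, locally uniformly in $q$. We have already proved the smeared form of \eqref{sdr}. Letting $\psi$ tend to a delta function, dominated convergence gives \eqref{sdr} itself. Next use $|x\mp z|\geq\frac12(x+|z|)\sin\arg z$, and sum \eqref{avg} over dyadic $Y$:
\begin{equation}
|T|\lesssim|z|+\frac{|z|^2}{\sin\arg z}\sum_Y\frac{Y^{j_{\rm Born}-1}}{Y+|z|}\lesssim\frac{|z|^{j_{\rm Born}}}{\sin\arg z}\ .
\end{equation}
This is \eqref{mainN}.

\subsection{Lower dimensions}

For $D\leq7$ the sum over shells diverges, but (R$_\infty$) cuts it off. Apply the smeared form of \eqref{sdr} to $T_B$, with $\re z\geq0$. Estimating the smeared partial waves by \eqref{decay}, and using \eqref{sumrule}, gives
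\begin{equation}
|T_B|\lesssim|z|+\frac{|z|^2}{\sin\arg z}\sum_{B'}B'^{(5-d)/2}(1+B'/B)^{-2d}\ .
\end{equation}
The sum is $O(\log 2B)$ in $D=7$ and $O(B^{1/2})$ in $D=6$. Take $B\sim X^{1+\epsilon}$, and use \eqref{tail} and crossing. This completes Result 2.

In $D=5$, Result 1 with $\alpha=\infty$ gives exponent $3$. Bounded-energy input thus yields two subtractions for $D\geq8$, three for $D=6,7$, and four for $D=5$. These are the numbers that \cite{HZ} obtains from the Born approximation at all energies.

We turn to Result 3. Since $|a_J|^2\leq2\im a_J$, summing \eqref{sumrule} over shells gives $\int_{2z_0}^\infty dx\,\sigma_B/x^2\lesssim B^2$. Also $x^2{\cal P}(\pm x)\leq X/\pi$. So \eqref{poisson} implies $\|T_B\|_{L^2(I)}\lesssim|z|BX^{1/2}$. Taking $B\sim X^{\gamma+\epsilon}$ in \eqref{tail},
\begin{equation}\label{L2}
\|T(z,\cdot)\|_{L^2(I)}\lesssim|z|\,X^{1/2+\gamma+\epsilon}\qquad(\re z\geq0)\ .
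\end{equation}
The exponent is independent of $D$. For $\alpha<1$ we can choose $\epsilon$ so that $1/2+\gamma+\epsilon<1$.

In Cauchy's formula at fixed $q$, close the contour with the arc $|z|=\Lambda$, $\re z\geq q^2/2$, and its image under crossing. By \eqref{L2}, the contribution of these arcs has $L^2(I)$ norm $O(\Lambda^{\gamma+\epsilon-1/2})$. This is summable over powers of two. The contribution therefore tends to zero for almost every $q$, which gives \eqref{sdr}.

For the exponent, let $W_\Lambda(q)$ be the supremum of $|T|$ over the part of a sector with $\Lambda\leq|z|\leq2\Lambda$. Since $|T|^2$ is subharmonic, $W_\Lambda^2$ is bounded by a constant times its average over a slightly larger region. Crossing and \eqref{L2} give $\|W_\Lambda\|_{L^2(I)}\lesssim\Lambda^{3/2+\gamma+\epsilon}$. Hence $\sum_\Lambda\Lambda^{-3/2-\gamma-2\epsilon}W_\Lambda$ is finite almost everywhere. Countably many sectors and values of $\epsilon$ suffice, and Result 3 follows.

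\section{Can the bounds be improved?}

We now construct the amplitude of Result 4. It is the sum of a smooth absorptive background ${\cal T}_0$, which carries the graviton pole, and a piece ${\cal T}_1$ that oscillates in impact parameter. Take $m=0$, $q_0=1/2$ and $r=1/20$. Put $\nu=z-q^2/2$, so that crossing is $\nu\to-\bar\nu$.

\subsection{The background}

With $B_0\geq4$ large and $\epsilon_0$ small, let
\begin{equation}
{\cal T}_0=\epsilon_0\int_{B_0}^\infty\frac{dB}{B}\,B^d\varphi_B(q)\ \nu\,H\Big(\frac{\nu}{B^{d-2}}\Big)\ ,\qquad H(\xi)=\frac{\xi}{(1-i\xi)^2}\ .
\end{equation}
This is analytic for $\im\nu>0$, crossing symmetric, and bounded by $C|\nu|^2/q^2$. It vanishes for $q>1/4$. As $q\to0$ it behaves as $8\pi Gs^2/q^2$, with $8\pi G=\epsilon_0\int_0^\infty dy\,y\,\varphi(y)>0$.

For real $\xi$, put $e(\xi)=\xi/(1+\xi^2)$. Then $\im H=2e^2$ and $\re H=e\,(1-\xi^2)/(1+\xi^2)$. At a physical energy $x$, set $\xi=x/B^{d-2}$. As functions of $B^2q^2$, in the norm $\|\cdot\|$,
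\begin{equation}
\im(\nu H)=2x\,e(\xi)^2\,[1+O(B^{-2})]\ ,\qquad\re(\nu H)=x\,e(\xi)\,O(1)\ .
\end{equation}
By \eqref{dom}, the partial waves of ${\cal T}_0$ therefore obey
\begin{equation}
\im a_J^{(0)}\geq\frac{\epsilon_0}{2}\int_{B_0}^\infty\frac{dB}{B}\,e(\xi)^2u_J(B)\ ,\qquad|a_J^{(0)}|\lesssim\epsilon_0\int_{B_0}^\infty\frac{dB}{B}\,e(\xi)\,u_J(B)\ .
\end{equation}

Define $\beta=\max(b_J,B_0)$ and $\lambda_J=\min(1,x/\beta^{d-2})$. The integrals of $e^2$ and $e$ over $B\geq\beta$ are comparable to $\lambda_J^2$ and $\lambda_J$ respectively. For $B<\beta$ we have $e(\xi)\leq(\beta/B)^{d-2}\lambda_J$. With \eqref{uJ}, this gives
\begin{equation}\label{bg}
\im a_J^{(0)}\geq c\,\epsilon_0\lambda_J^2\ ,\qquad|a_J^{(0)}|\leq C\epsilon_0\lambda_J\ .
\end{equation}

\subsection{The oscillating piece}

Let $\hat k_1\geq0$ be smooth, even and nonzero, with support in $1/2<|\xi|<1$. Then $k_1$ is real on the real axis, $k_1(0)>0$, and $|k_1(y)|\leq Ce^{|\im y|}$. Let $\chi_1$ be a real smooth cutoff supported in $(1/4,3/4)$ and equal to one for $|q-q_0|\leq3r$. With $L_B=8z_0B^{1/\alpha}$, define
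\begin{equation}\label{osc}
{\cal T}_1=i\epsilon_1\chi_1(q)\sum_BB^{(d+1)/2}\,k_1\big(B(q-q_0)\big)\,\frac{\nu^3}{(\nu+iB^{d-2})^2}\Big(\frac{\nu}{\nu+iL_B}\Big)^B\ .
\end{equation}
For $\im\nu\geq0$, the last factor is at most $(1+L_B^2/|\nu|^2)^{-B/2}$ in modulus. So the sum converges, and is analytic and polynomially bounded. It is also crossing symmetric.

To check (R$_\alpha$), take $z=x$ real and $|q-q_0|<3r$. The factor $k_1$ is at most $Ce^{3rB}$. The last factor is at most one, since $\im\nu\geq-L_B/2$. It is at most $3^{-B}$ when $L_B\geq4|\nu|$, and those terms sum to $O(x)$. The other terms have $B\lesssim x^\alpha$, and sum to at most $C\exp(Cx^\alpha)$. For $\alpha=\infty$ there are no other terms when $z_0\leq x\leq z_0+1$.

Next consider unitarity. At a physical energy, Cauchy's estimates in $\nu$ show that the product of the last two factors in \eqref{osc}, and each of its $q$ derivatives, is $O\big(x\min(1,x/B^{d-2})^2\big)$. There are two cases for the partial waves of the $B$th term.
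\begin{itemize}
\item If $1+b_J\geq B$, use \eqref{decay}.
\item If $1+b_J<B$, note that $k_1$ is the $d$th derivative of a Schwartz function. Integrate by parts $d$ times and use \eqref{facts}. This gives a factor $[(1+b_J)/B]^{(d+1)/2}$.
\end{itemize}
Together these yield
\begin{equation}
|a_J^{(1)}|\lesssim\epsilon_1\sum_B\min\Big(1,\frac{x}{B^{d-2}}\Big)^2\min\Big[\frac{1+b_J}{B},\ \Big(\frac{B}{1+b_J}\Big)^{2d}\Big]\lesssim\epsilon_1\lambda_J^2\ .
\end{equation}
Take $\epsilon_1$ to be a small multiple of $\epsilon_0$. Then the partial waves of $T={\cal T}_0+{\cal T}_1$ also satisfy \eqref{bg}, with new constants. For small $\epsilon_0$ this implies $|a_J|^2\leq2\im a_J$, at every spin and every $x\geq z_0$.

Finally, at $q=q_0$ and $\nu=iy$,
\begin{equation}
T=-\epsilon_1k_1(0)\,y\sum_BB^{(d+1)/2}\Big(\frac{y}{y+B^{d-2}}\Big)^2\Big(1+\frac{L_B}{y}\Big)^{-B}\ .
\end{equation}
All terms have the same sign. Keep the one with $B\leq y^\gamma<2B$. Since $\gamma\leq1/(d-2)$, it has $B^{d-2}\leq y$. It also has $BL_B\leq8z_0y$. This proves \eqref{sharp}.

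For $\gamma=1/(D-4)$ the exponent is $j_{\rm Born}$. By \eqref{bg}, the example also obeys the hypothesis $|a_J|\lesssim Gs/b_J^{D-4}$ of \cite{HZ}. So \eqref{born} cannot be improved from that hypothesis alone. For $D\geq8$, the optimal exponent under (N) and (R$_\alpha$) is now known for every $\alpha$:
\begin{equation}
j=1+\frac{D-1}{2}\,\min\Big(\frac{\alpha}{1+\alpha},\ \frac1{D-4}\Big)\ .
\end{equation}

\section{Nonlocal, yet causal}

The same estimates can be read in reverse. At a physical energy, \eqref{TB} and \eqref{approx} give, for every $B\geq1$,
\begin{equation}\label{reverse}
\|T(x,\cdot)\|_{L^2(I)}\leq Cx\,B^{d/2}+CM(x)\,e^{-cB}\ .
\end{equation}
Only unitarity and analyticity in the disc enter here. Let $\sigma_I(x)=\|T\|^2_{L^2(I)}/x^2$, which is comparable to the elastic cross section into the window $q\in I$. When $\sigma_I$ is large, choose $B$ to be a small multiple of $\sigma_I^{1/d}$. The first term on the right of \eqref{reverse} is then at most half the left side, and we obtain the following.

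\result{5}{At any physical energy where $T$ is analytic in the disc and $\sigma_I$ exceeds a fixed constant,
\begin{equation}
\log M(x)\geq c\,\sigma_I(x)^{1/(D-2)}\ .
\end{equation}}

Any power growth of $\sigma_I$ thus forces nonpolynomial growth at complex $t$. Classically, a transfer $q$ occurs at $b\sim(Gs/q)^{1/(D-3)}$ \cite{Erice}. If $\sigma_I$ is at least a fixed fraction of the corresponding classical cross section, then
\begin{equation}
M\geq\exp\big[c\,(Gs)^{1/(D-3)}\big]\ .
\end{equation}
This is the growth that \cite{GiPo,Erice} inferred from the eikonal saddlepoint. Here it follows from the cross section alone, with no knowledge of the phase.

Nonpolynomial growth has also been deduced from exponential suppression at fixed angle \cite{BTY,TZ}. In gapped four-dimensional theories, Tokuda \cite{Tokuda} related growth $\exp(s^\alpha)$ at unphysical $t$ to a bound $s^{1+2\alpha}$. The corresponding real-axis bound here follows from \eqref{TB} and \eqref{approx} with $B\sim x^\alpha$, and is $|T|\lesssim x^{1+(D-1)\alpha/2}$. Result 1 shows that, off the real axis, causality replaces $\alpha$ by $\alpha/(1+\alpha)$. This is less than one however large $\alpha$ is, so no growth at complex $t$ can spoil the polynomial bound at real $t$.

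\section{Conclusions and directions}

Polynomial boundedness at fixed $t<0$ needs no model of ultraplanckian scattering. Beyond the general S-matrix assumptions, it needs only analyticity in $t$ over one interval of energies. In $D\geq8$, which includes the dimensions of string theory and M-theory, Newton's law at bounded energy gives two subtractions. In $D=5,6,7$ it does not, and we have found the exact growth at complex $t$ that separates the two cases.

Several limitations remain. The standing assumptions, and (R$_\alpha$) for finite $\alpha$, are hypotheses about quantum gravity that we have not derived. We have treated only scalars, and have not addressed the infrared problem of $D=4$. With only (N) and (R$_\infty$) in $D=6$, the optimal exponent is known only to lie between $9/4$ and $5/2$.

Finally, our examples have compact support in $q$ and lack $t$-channel crossing. They show optimality under the stated assumptions, but are not candidate theories. Full crossing symmetry, or analyticity in a larger domain of $t$, might exclude the exceptional momentum transfers in Result 3. Deciding this is a natural next problem.

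\end{document}
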